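\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vect}{Vect}

\title{Universal Background Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calderbank constructs selfdual, Einstein--Weyl and spinor-vortex spaces from gauge fields on background geometries of lower dimension. This paper proves a converse which needs no symmetry or special structure. Near any point, every selfdual space and every Einstein--Weyl space comes from a generalized Nahm field on any prescribed nontrivial Riccati space. This holds in the holomorphic category, and in the smooth category for each real signature. No other background has this property. The same is true of spinor-vortex spaces away from the zeros of one of their defining fields, and can fail at such a zero. The construction and its converse extend to twistor curves with ample normal bundle of any degree $p\geqslant2$. Every complete family of such curves is locally described by the Schlesinger equations with $p+2$ poles and residues in a Lie algebra of vector fields.
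\end{abstract}

\section{Introduction}

\subsection*{Background}

Ashtekar, Jacobson and Smolin~\cite{AJS} showed that hyperk\"ahler four-metrics are locally given by Nahm's equations for volume preserving vector fields on a three-manifold. Without the volume form one obtains the hypercomplex structures~\cite{Hit98}. Both are small classes among selfdual conformal structures.

Calderbank~\cite{Cal} made these results part of a general scheme. It involves four kinds of \emph{background geometry}: Riccati spaces, spinor-vortex spaces, Einstein--Weyl spaces and selfdual spaces, of dimensions $1$, $2$, $3$ and $4$. Each carries a gauge field equation. A Riccati space, for example, is a symmetric traceless $3\times3$ matrix $\cB(r)$ with $\cB_r=2(\cB^2)_0$, and its gauge field equation is the generalized Nahm equation
\[
\p_r\Phi_i-[\Phi_j,\Phi_k]=\sum_l\cB_{il}\Phi_l,\qquad (i,j,k)\text{ a cyclic permutation of }(1,2,3).
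\]
It is \emph{trivial} if $\cB=0$. Otherwise it has one of five types, called I, II, III, D and N.

The main theorem of~\cite{Cal}, Theorem~8.1, starts from a solution of the gauge field equation on a $k$-dimensional background $Q$, with gauge group acting transitively on a manifold $\Sigma^{n-k}$, $n\leqslant4$. It asserts that the open subset $M$ of $Q\times\Sigma$ on which the Higgs fields span $T\Sigma$ is an $n$-dimensional background geometry. I shall say that $M$ \emph{reduces to} $Q$. Converses are given there for geometries with a symmetry group, for hypercomplex and hyperCR structures, and for generic solutions of the $\mathrm{SU}(\infty)$ Toda and dKP equations and their relatives (see also~\cite{DT,FHZ}). This leaves open whether a general selfdual or Einstein--Weyl space reduces to anything.

The closest results on the general spaces are the normal forms of Dunajski, Ferapontov and Kruglikov~\cite{DFK}, rederived in~\cite{CK}. Lorentzian Einstein--Weyl spaces are locally given by the Manakov--Santini system, and selfdual spaces of signature $(2,2)$ by a pair of third-order equations. These forms are adapted to a null foliation, so they do not respect Euclidean reality conditions, and they do not exhibit a reduction to a background. Bogdanov~\cite{Bog} treats Euclidean Einstein--Weyl spaces by means of a two-component Toda system.

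\subsection*{Overview}

Call a pointed background $(Q,q)$ of dimension $k<n$ \emph{universal in dimension $n$} if every pointed $n$-dimensional background $(M,x_0)$ reduces to $Q$ near $x_0$, with $x_0$ lying over $q$. In the real case $M$ is to have the same signature type as $Q$ (see Notation).

\begin{thm}\label{th:main}\leavevmode
\begin{enumerate}
\item[\rm(i)] Every nontrivial Riccati space, with any base point, is universal in dimensions $3$ and $4$.
\item[\rm(ii)] No other background is universal in dimension $3$ or $4$. In each of these dimensions and each signature type, there are analytic geometries of which no open subset reduces to a lower-dimensional background other than a nontrivial Riccati space.
\item[\rm(iii)] A spinor-vortex space reduces to every pointed nontrivial Riccati space near each point where its fields $\cC$ and $\widetilde\cC$ are nonzero. There is a Euclidean spinor-vortex space which reduces to no Riccati space near an isolated zero of $\cC$.
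\end{enumerate}
\end{thm}

For example, type D gives the following extension of the Ashtekar--Jacobson--Smolin theorem. \emph{Every} Euclidean selfdual conformal structure is locally represented by an inverse metric $\p_u^2+e^u(T_1^2+T_2^2)+T_3^2$, where the $T_i$ are $u$-dependent vector fields on a three-manifold with
\begin{equation}\label{eq:toda}
\p_uT_1=[T_2,T_3],\qquad \p_uT_2=[T_3,T_1],\qquad \p_uT_3=e^u[T_1,T_2].
\end{equation}
The same equations on a surface give every Euclidean Einstein--Weyl space.

Part (i) is the degree two case of Theorem~\ref{th:free}, which applies to twistor curves with ample normal bundle of any degree $p\geqslant2$. An extension of the framework in this direction was proposed in~\cite[Section~12]{Cal}.

The method comes from the theory of selfdual spaces with a three-dimensional symmetry group. There the group singles out a divisor in twistor space, and the cross-ratio of its four intersections with a twistor line is the time variable of an isomonodromic deformation. This is due to Hitchin~\cite{Hit95} and Maszczyk, Mason and Woodhouse~\cite{MMW}; Woodhouse~\cite{Woo} treats irregular poles, and Riccati spaces are related to configurations of four points in~\cite[Section~10]{Cal}. The point of the present paper is that the group is not needed. A nontrivial Riccati space is a moduli space of marked projective lines, twistor lines can always be marked locally, and a suitable marking has a classifying map which is a reduction.

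\subsection*{User guide}

Section~\ref{s:lax} restates Calderbank's construction in terms of Lax systems, where it makes sense in every degree. Section~\ref{s:marked} describes the moduli spaces of marked lines, and Section~\ref{s:univ} proves Theorem~\ref{th:main}(i). Section~\ref{s:int} is an interlude on the resulting normal forms. Parts (iii) and (ii) are proved in Sections~\ref{s:sv} and~\ref{s:count}.

\subsection*{Notation}

Everything is local, and manifolds are shrunk without comment. A gauge field with gauge group $\Diff(\Sigma)$ is one with values in the Lie algebra $\Vect(\Sigma)$ of vector fields on a small ball $\Sigma$. All backgrounds are nondegenerate (non-null).

A background $Q$ carries an oriented conformal bundle $E=TQ\oplus\mathcal V$ of rank four. There are three \emph{signature types}: $Q$ may be holomorphic, or it may be real and smooth with $E$ Euclidean or Kleinian (of signature $(2,2)$). Conformal structures are taken up to a factor of either sign. Thus Lorentzian Einstein--Weyl spaces are of Kleinian type. On a real manifold, functions and vector fields are complex valued unless stated to be real. The square root of $-1$ is $\ii$.

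\section{Lax systems and the background geometries}\label{s:lax}

\begin{defn}
A \emph{Lax system of degree $p\geqslant2$} on $M$ consists of vector fields
\[
L_A=X_A+\zeta Y_A+f_A\,\p_\zeta,\qquad A=1,\dots,p,
\]
on $M\times\C\subset M\times\PP$, and functions $c_{AB}^D=-c_{BA}^D$, with $[L_A,L_B]=\sum_Dc_{AB}^DL_D$. Here the $X_A,Y_A$ are vector fields on $M$ which span its tangent bundle, $f_A=h_A\zeta^3+\cdots$ is a polynomial of degree at most $3$ in $\zeta$, and $c^D_{AB}-\zeta^2(h_A\delta^D_B-h_B\delta^D_A)$ is a polynomial of degree at most $1$.

The system is \emph{free} if the $X_A+\zeta Y_A$ are linearly independent for every $\zeta\in\PP$ (at $\zeta=\infty$ this refers to the $Y_A$).
\end{defn}

The degree conditions say that the $L_A/\zeta$ and their structure functions are regular at infinity. They are preserved by two kinds of \emph{change of frame}. The first replaces $L_A$ by $\sum_BG_A^BL_B$, for an invertible matrix of functions on $M$. The second is
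\begin{equation}\label{eq:mob}
\zeta'=\frac{\alpha\zeta+\beta}{\gamma\zeta+\delta},\qquad L_A'=\frac{L_A}{\gamma\zeta+\delta},
\end{equation}
for functions $\alpha,\beta,\gamma,\delta$ on $M$ with $\alpha\delta-\beta\gamma=1$. In both cases the $c_{AB}^D$ change by the Leibniz rule.

A \emph{real} Lax system is one which is preserved, up to a constant change of frame, by complex conjugation combined with an antiholomorphic involution $\sigma$ of $\PP$. If $\sigma$ has fixed points, then in a suitable frame $\sigma(\zeta)=\bar\zeta$ and all coefficients are real. Otherwise one can take $\sigma(\zeta)=-1/\bar\zeta$.

\begin{defn}
Let $L_A$ and $K_A$ be Lax systems of degree $p$ on $M$ and $Q$. A \emph{reduction} is a submersion $\pi\colon M\to Q$, together with a frame on $M$ in which $L_A$ projects to $K_A$ under $\pi\times\mathrm{id}$ and the $c_{AB}^D$ are pulled back from $Q$.
\end{defn}

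Given a reduction, write $M=Q\times\Sigma$. Then $L_A=K_A+\Phi_A$, where $\Phi_A$ is $\Vect(\Sigma)$-valued and of degree at most $1$ in $\zeta$, and
\begin{equation}\label{eq:gauge}
K_A\Phi_B-K_B\Phi_A+[\Phi_A,\Phi_B]=\sum_Dc_{AB}^D\Phi_D .
\end{equation}
Conversely, a solution of~\eqref{eq:gauge} defines a Lax system $K_A+\Phi_A$ wherever the spanning condition holds. So~\eqref{eq:gauge} serves as the gauge field equation in every degree.

\subsection*{Degree two}

Let $Q$ be a background geometry, $\rho\colon E\to TQ$ the projection, and $e_0,\dots,e_3$ a suitably oriented conformal frame of $E$. A connection and Higgs field with values in $\Vect(\Sigma)$ amount to lifts $V_i$ of the vector fields $\rho(e_i)$ to $Q\times\Sigma$. I use the following facts from~\cite{Cal}.

\begin{enumerate}
\item[(a)] The gauge field equation says that the torsion of a connection defined by the background is selfdual~\cite[(6.1)--(6.3)]{Cal}. It therefore has the form
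\begin{equation}\label{eq:MN}
R_i:=[V_0,V_i]-[V_j,V_k]=\sum_{l=0}^3\Gamma_{il}V_l,
\end{equation}
where $(i,j,k)$ is cyclic and the $\Gamma_{il}$ are functions on $Q$.
\item[(b)] The geometry is determined by $\rho$ and $\Gamma$. Indeed, in~\cite[Section~2]{Cal} the background fields on a quotient of a selfdual space are defined by reading off these coefficients in an invariant frame.
\item[(c)] If the $V_i$ solve~\eqref{eq:MN} and form a frame, then $\sum V_i^2$ is selfdual~\cite[Theorem~6.1]{Cal}. Such solutions exist locally, with an Abelian gauge group~\cite[proof of Theorem~8.1]{Cal}.
\item[(d)] The geometry of~\cite[Theorem~8.1]{Cal} is defined by adding an Abelian gauge field so as to reach dimension four, and then dividing by the Abelian group. By (a) and (b), it is the geometry on $Q\times\Sigma$ with $\rho(e_i)=V_i$ and the same $\Gamma$.
\end{enumerate}

Now put
\[
X_1=V_0+\ii V_3,\quad Y_1=V_1+\ii V_2,\quad X_2=-V_1+\ii V_2,\quad Y_2=V_0-\ii V_3,
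\]
so that $\sum V_i^2=X_1Y_2-Y_1X_2$. With $\varepsilon=\bigl(\frac12(\zeta^2+1),\frac{\ii}2(\zeta^2-1),\ii\zeta\bigr)$, equation~\eqref{eq:MN} becomes
\[
[X_1+\zeta Y_1,X_2+\zeta Y_2]=-2\sum_i\varepsilon_iR_i=\sum_A(c_AX_A+d_AY_A),
\]
where the four quadratics $c_A,d_A$ in $\zeta$ encode the twelve functions $\Gamma_{il}$. Set
\begin{equation}\label{eq:f}
f_1=\zeta c_2-d_2,\qquad f_2=d_1-\zeta c_1 .
\end{equation}
Then~\eqref{eq:MN} says exactly that $[L_1,L_2]-c_1L_1-c_2L_2$ is a multiple of $\p_\zeta$. This multiple vanishes if and only if
\begin{equation}\label{eq:bg}
L_1f_2-L_2f_1=c_1f_1+c_2f_2,
\end{equation}
an equation which involves only $\rho$ and $\Gamma$.

When the $V_i$ form a frame, \eqref{eq:f} gives the only lift of the null planes $\langle X_A+\zeta Y_A\rangle$ which can be integrable. By Penrose's theorem~\cite{Pen} it is integrable precisely when the conformal structure is selfdual (see also~\cite{CK}). Hence (c) shows that~\eqref{eq:bg} holds on every background. The uniqueness of the lift also shows that changes of oriented conformal frame act by the changes of frame described above. Taking $V_i=\rho(e_i)$ gives a Lax system on $Q$, and (b) and (d) now read as follows.

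\begin{prop}\label{p:dict}
A background geometry determines, and is determined by, a Lax system of degree two up to change of frame. One background reduces to another in the sense of~\textup{\cite[Theorem~8.1]{Cal}} if and only if there is a reduction between their Lax systems.
\end{prop}

The Lax systems of selfdual and Einstein--Weyl spaces are free. This is because the planes $\langle X_A+\zeta Y_A\rangle$ come from totally null planes in $E$, whereas $\ker\rho$ is zero or a non-null line.

\section{Riccati spaces and marked lines}\label{s:marked}

Fix a partition $m=(m_1,\dots,m_s)$ of $p+2$. A \emph{marked line of type $m$} is a tuple $z=(z_1,\dots,z_s)$, where $z_i$ is the $(m_i-1)$-jet at $w=0$ of a local biholomorphism from $\C$ to $\PP$, and the \emph{marked points} $z_i(0)$ are distinct. Marked lines form a manifold $J_m$ of dimension $p+2$. The group $\mathrm{PGL}_2$ acts freely on it, since a nontrivial M\"obius transformation has only two fixed points, counted with multiplicity.

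When the marked points are finite, $z$ is an element of the algebra
\[
\cA=\bigoplus_i\C[w]/(w^{m_i}),
\]
and $T_zJ_m=\cA$. A polynomial $q$ satisfies $q(z)=0$ if and only if it is divisible by $\prod_i(\zeta-z_i(0))^{m_i}$. Hence
\begin{equation}\label{eq:basis}
1,z,\dots,z^{p+1}\quad\text{is a basis of }\cA .
\end{equation}
Let $P_d$ be the span of $1,\dots,z^d$. The tangent space to the orbit of $z$ is $P_2$. A \emph{slice} is a small $(p-1)$-dimensional submanifold $C_m\subset J_m$, with finite marked points, such that $\cA=T_zC_m\oplus P_2$.

\begin{defn}
A \emph{marking} of a Lax system on $M$ is a map $z\colon M\to J_m$ such that
\begin{equation}\label{eq:mark}
X_Az+z\,Y_Az=f_A(z)\qquad\text{in }\cA,\quad A=1,\dots,p.
\end{equation}
It is \emph{nondegenerate} at a point if the $p$ elements $Y_Az-h_Az^2$ form a basis of $\cA/P_1$ there.
\end{defn}

For $m_i=1$, equation~\eqref{eq:mark} is the familiar condition for $\zeta=z_i(x)$ to define a hypersurface in twistor space. By the chain rule, it is preserved by~\eqref{eq:mob} when $z$ is transformed along with $\zeta$. So it also makes sense when a marked point is at infinity.

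In the real case, one fixes an involution $i\mapsto\bar\imath$ with $m_{\bar\imath}=m_i$, and calls $z$ real if $z_{\bar\imath}(w)=\sigma(z_i(\bar w))$. Slices are then chosen invariant under conjugation and replaced by their real loci. The constructions below are canonical, so they take real markings to real reductions.

\subsection*{The Lax system on a slice}

For $z\in C_m$, let $S_z$ be the space of triples $(\xi,\eta,f)$ with $\xi,\eta\in T_zC_m$, $f=h\zeta^3+\cdots$ a polynomial of degree at most $3$, and
\[
\xi+z\eta=f(z).
\]
Since $\cA=T_zC_m\oplus P_2$, one may choose $\eta$ and $h$ arbitrarily, and they determine $\xi$ and the rest of $f$. Therefore
\begin{equation}\label{eq:iso}
S_z\to\cA/P_1,\qquad(\xi,\eta,f)\mapsto\eta-hz^2,
\end{equation}
is an isomorphism, and $\dim S_z=p$. Choose a frame of the bundle $S$, and write its members as vector fields $K_A$ of the form $\xi+\zeta\eta+f\p_\zeta$.

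\begin{lem}\label{l:indep}
The $K_A$ are linearly independent at $(z,a)$ whenever $a\in\C$ is not a marked point of $z$.
\end{lem}

\begin{proof}
Suppose $(\xi,\eta,f)\in S_z$ has $\xi+a\eta=0$ and $f(a)=0$. Write $f=(\zeta-a)q$. Then $(z-a)\eta=(z-a)q(z)$, and $z-a$ is a unit of $\cA$. So $\eta=q(z)$ lies in $T_zC_m\cap P_2=0$. Hence $\eta$, $\xi$ and $q$ vanish.
\end{proof}

\begin{prop}\label{p:class}
Let $z$ be a marking of a Lax system on $M$, with $z(x_0)\in C_m$. If $z$ is nondegenerate at $x_0$, then the $K_A$ form a Lax system near $z(x_0)$, and $z$ determines a reduction $M\to C_m$ sending $x_0$ to $z(x_0)$. Every reduction to $C_m$ arises in this way.
\end{prop}

\begin{proof}
By the inverse function theorem there is a unique germ $g\colon M\to\mathrm{PGL}_2$ with $g(x_0)=1$ such that $g\cdot z$ takes values in $C_m$. Apply the corresponding change of frame~\eqref{eq:mob}. The differential of $g$ at $x_0$ assigns a quadratic polynomial $q_X$ to each tangent vector $X$. At $x_0$, the change of frame adds $q_{X_A}+\zeta q_{Y_A}$ to $f_A$, and adds $q_{Y_A}(z)$ to $Y_Az$. So it does not alter $Y_Az-h_Az^2$ modulo $P_1$.

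We may therefore assume that $z$ maps into $C_m$. Then~\eqref{eq:mark} says that $(X_Az,Y_Az,f_A)\in S_z$. In other words, $L_A$ projects to $\sum_BG_A^BK_B$ for a matrix $G$ of functions on $M$. By~\eqref{eq:iso}, $G(x_0)$ is invertible if and only if $z$ is nondegenerate at $x_0$.

In that case change frame by $G^{-1}$, so that $L_A$ projects to $K_A$. The $\eta$-components of $S_z$ span $T_zC_m$, so $z$ is a submersion. Projecting the bracket relations gives
\[
[K_A,K_B]=\sum_Dc_{AB}^D(x,\zeta)K_D\quad\text{at }(z(x),\zeta).
\]
By Lemma~\ref{l:indep}, the $c_{AB}^D$ depend on $x$ only through $z(x)$. Thus the $K_A$ form a Lax system and $z$ is a reduction.

Conversely, a reduction $M\to C_m\subset J_m$ is a marking with $G=1$, by the definition of $S$.
\end{proof}

A constant M\"obius transformation carries a slice and its bundle $S$ to another slice and its bundle. So the proof also shows that nondegeneracy does not depend on the frame.

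\begin{prop}\label{p:ric}
Near any point, a nontrivial Riccati space is isomorphic to a slice $C_m$, for some partition $m$ of $4$.
\end{prop}

\begin{proof}
Take $\rho(e_0)=\p_r$ and $\rho(e_i)=0$ for $i>0$, with $\Gamma=\cB$. The Lax system is
\[
L_1=\p_r+f_1\p_\zeta,\qquad L_2=\zeta L_1+b\,\p_\zeta,\qquad b=f_2-\zeta f_1=-2\langle\cB\varepsilon,\varepsilon\rangle .
\]
The matrix $\cB$ vanishes nowhere, by uniqueness for the Riccati equation, and it is traceless. So $b(r_0,\cdot)$ is a nonzero polynomial at the given point $r_0$. After a constant rotation of the frame it has degree $4$, that is, $h_1(r_0)\neq0$. Let $m$ list the multiplicities of its roots.

The bracket relation gives $L_1b=(c_2+\p_\zeta f_1)b$. Choose $z(r_0)\in J_m$ with these roots as its marked points (and real, in the real case), and solve $\p_rz=f_1(z)$ in $\cA$. Then $b(r,z)$ satisfies a homogeneous linear ODE and vanishes at $r_0$, so it vanishes identically. Hence $z\,\p_rz=f_2(z)$, and $z$ is a marking.

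The two elements $Y_Az-h_Az^2$ are $-h_1z^2$ and $f_1(z)-h_2z^2=h_1z^3+\cdots$. They are independent modulo $P_1$ by~\eqref{eq:basis}. Proposition~\ref{p:class} gives a reduction to $C_m$, and a reduction between curves is a local isomorphism.
\end{proof}

The five partitions of $4$ correspond to the types I, II, III, D and N. The slices for $p>2$ are thus the higher degree analogues of the nontrivial Riccati spaces.

\section{Gauge fields from background geometries}\label{s:univ}

It remains to find nondegenerate markings. The first step is to show that the first derivative of a marking can be prescribed freely, subject to~\eqref{eq:mark}.

In the smooth case I use Nirenberg's complex Frobenius theorem~\cite{Nir} in the following form. If $\mathcal D$ is an involutive subbundle of the complexified tangent bundle, and $\mathcal D+\overline{\mathcal D}$ is the whole bundle, then the annihilator of $\mathcal D$ is locally spanned by differentials of smooth complex functions.

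\begin{lem}\label{l:exist}
Let $z^0\in J_m$ have finite marked points, and suppose that the $X_A+aY_A$ are independent at $x_0$ for each marked point $a$. Then the linear equations
\begin{equation}\label{eq:omega}
\omega(X_A)+z^0\omega(Y_A)=f_A(x_0,z^0)
\end{equation}
have solutions $\omega\in T^*_{x_0}M\otimes\cA$. Each solution is the differential at $x_0$ of a marking with $z(x_0)=z^0$. If $z^0$ and $\omega$ are real, the marking can be taken real.
\end{lem}

\begin{proof}
The summands of $\cA$ can be treated separately. So fix a marked point $a$, and represent its jet by a local biholomorphism $z^0(w)$. Let $n=\dim M$.

Near $(x_0,a)$, the $L_A$ have first integrals $u_0,\dots,u_{n-p}$ with independent differentials. In the holomorphic case this is the Frobenius theorem. If $a$ is a real point, use the real Frobenius theorem on $M\times\mathbb{RP}^1$, and read the rest of the proof with real $\zeta$, $w$ and smooth real functions. If $\sigma(a)\neq a$, let $\mathcal D$ be spanned by the $L_A$ and $\p_{\bar\zeta}$. It is involutive. The conjugates of the $X_A+aY_A$ span the same space as the $X_A+\sigma(a)Y_A$, and these two spaces together span the tangent space of $M$. So Nirenberg's theorem applies, and gives first integrals which are holomorphic in $\zeta$. The component of the marking at $\sigma(a)$ is then defined by conjugation.

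Since $\p_\zeta$ is not in the span of the $L_A$, we may assume $\p_\zeta u_0\neq0$. Compose $u_0$ with a function of one variable so that $u_0(x_0,z^0(w))=w$. Subtract functions of $u_0$ from the other $u_j$ so that $u_j(x_0,\cdot)=0$. For $j\geqslant1$, the covectors $\dd_Mu_j$ at $(x_0,\zeta)$ then form a basis of the annihilator of the $X_A+\zeta Y_A$.

For any polynomials $g_j$, the function $W=u_0+\sum_{j\geqslant1}g_j(u_0)u_j$ is a first integral. Define $z(x,w)$ by $W(x,z(x,w))=w$. Then $z(x_0,w)=z^0(w)$ and $\dd_Mz=-\dd_MW/\p_\zeta W$, so $L_AW=0$ gives~\eqref{eq:mark} on taking jets in $w$. At $x_0$,
\[
\dd_Mz=-\frac{\dd_Mu_0+\sum_jg_j(w)\,\dd_Mu_j}{\p_\zeta u_0}\bigg|_{\zeta=z^0(w)} .
\]
This solves~\eqref{eq:omega}. Varying the $g_j$ adds an arbitrary solution of the homogeneous equations.
\end{proof}

\begin{thm}\label{th:free}
Let $M$ be an $n$-manifold with a free Lax system of degree $p\geqslant2$, holomorphic or real and smooth. Let $m$ be a partition of $p+2$, and let $x_0\in M$ and $z^0\in C_m$ be arbitrary, with $z^0$ real in the real case. Then there is a reduction of a neighbourhood of $x_0$ to $C_m$ which sends $x_0$ to $z^0$. Thus $M$ is locally given by a solution of~\eqref{eq:gauge} on $C_m$ with gauge group $\Diff(\Sigma^{n-p+1})$.
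\end{thm}

\begin{proof}
Write $z$ for $z^0$. For a solution $\omega$ of~\eqref{eq:omega}, let $\Delta(\omega)$ be the determinant of the $p$ elements $\omega(Y_A)-h_Az^2$ of $\cA/P_1$. By Lemma~\ref{l:exist} and Proposition~\ref{p:class}, it suffices to find $\omega$ with $\Delta(\omega)\neq0$. The solutions of~\eqref{eq:omega} form a complex affine space, on which $\Delta$ is a polynomial. In the real case the real solutions are a real form of this space, and so are Zariski dense. Reality conditions may therefore be ignored.

The pencil $X+\zeta Y$ at $x_0$ is injective for every $\zeta\in\PP$, so its Kronecker normal form~\cite[Chapter~XII]{Gan} has only one kind of block. After a constant change of frame, the index $A$ runs over pairs $(j,l)$ with $1\leqslant l\leqslant d_j$ and $\sum_jd_j=p$, and the tangent space has a basis $v_{j,l}$, $0\leqslant l\leqslant d_j$, such that
\[
X_{(j,l)}=v_{j,l},\qquad Y_{(j,l)}=-v_{j,l-1}.
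\]
Define $\nu\in T_{x_0}^*M\otimes\cA$ by
\[
\nu(v_{j,l})=z^{\,2+d_1+\dots+d_{j-1}+l}.
\]
Then $\nu(X_A)+z\,\nu(Y_A)=0$, so $\omega+t\nu$ solves~\eqref{eq:omega} whenever $\omega$ does. The elements $-\nu(Y_A)$ are $z^2,z^3,\dots,z^{p+1}$, which form a basis of $\cA/P_1$ by~\eqref{eq:basis}. Hence $\Delta(\omega+t\nu)$ has degree exactly $p$ in $t$, and is not identically zero.
\end{proof}

Applied to $\C^{2p}$, with $X_A,Y_A$ the coordinate vector fields and $f_A=0$, this confirms that every slice carries a Lax system.

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
A pointed nontrivial Riccati space is a pointed slice, by Proposition~\ref{p:ric}. Selfdual and Einstein--Weyl spaces have free Lax systems of degree two. Apply Theorem~\ref{th:free} and Proposition~\ref{p:dict}.
\end{proof}

\section{Interlude: Nahm and Schlesinger normal forms}\label{s:int}

\subsection*{Two double points}

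The type D Riccati space can be presented with a coordinate $u$ in which $\Gamma$ is the constant matrix $\frac13\mathrm{id}+\mathrm{diag}(\frac16,\frac16,-\frac13)$; see~\cite[Section~11.2]{Cal}. Its Lax system is
\[
K_1=\p_u+\tfrac12\zeta\p_\zeta,\qquad K_2=\zeta\p_u-\tfrac12\zeta^2\p_\zeta,\qquad[K_1,K_2]=\tfrac12K_2 .
\]
A connection over a curve can be gauged away, so that $V_0=\p_u$ and $V_1,V_2,V_3$ are tangent to $\Sigma$. The gauge field equation is
\begin{equation}\label{eq:D}
[V_0,V_1]-[V_2,V_3]=\tfrac12V_1,\qquad [V_0,V_2]-[V_3,V_1]=\tfrac12V_2,\qquad [V_0,V_3]-[V_1,V_2]=0 .
\end{equation}
Real $V_i$ give the Euclidean form, and taking $V_2,V_3$ imaginary gives a Kleinian form. The substitution $(V_1,V_2,V_3)=(e^{u/2}T_1,e^{u/2}T_2,T_3)$ turns~\eqref{eq:D} into~\eqref{eq:toda}. Theorem~\ref{th:main}(i) and~\cite[Theorem~8.1]{Cal} therefore give the following.

\begin{cor}\label{c:D}
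The Euclidean selfdual spaces $(n=4)$ and Einstein--Weyl spaces $(n=3)$ are locally exactly the geometries defined by solutions of~\eqref{eq:toda} in $\Vect(\Sigma^{n-1})$ which span $T\Sigma$. The conformal structure is represented by the inverse metric $\p_u^2+e^u(T_1^2+T_2^2)+T_3^2$.
\end{cor}

Any frame satisfying~\eqref{eq:D} has the same $f_A$ and $c_A$ as $K_1,K_2$, so it satisfies~\eqref{eq:bg}. Hence a conformal four-manifold is selfdual if and only if it locally has a conformal frame satisfying~\eqref{eq:D}. These are the Mason--Newman equations~\cite{MN} with a fixed linear right hand side.

\subsection*{Simple points}

Let $Z$ be a complex manifold containing a smooth rational curve with normal bundle $\mathcal N=\bigoplus_j\mathcal O(d_j)$, where all $d_j\geqslant1$ and $p=\sum d_j\geqslant2$. Since $H^1(\mathcal N)=0$, Kodaira's theorem~\cite{Kod} says that the nearby curves form a manifold $M$ with tangent spaces $H^0(\mathcal N)$. The universal curve is locally $M\times\PP$, and it submerses to $Z$. Call the fibres of this map the \emph{twistor foliation}.

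\begin{cor}\label{c:sch}
Locally $M=C\times\Sigma$, where $C$ is a space of configurations $(t_1,\dots,t_{p+2})$ of distinct points of $\C$, three of them fixed, and $\dim\Sigma=\dim Z$. Moreover, there are maps $A_i\colon C\to\Vect(\Sigma)$ solving the Schlesinger equations
\[
\dd A_i=\sum_{j\neq i}[A_i,A_j]\,\dd\log(t_i-t_j),\qquad\sum_iA_i=0,
\]
such that, away from the poles, the twistor foliation is the horizontal foliation of the connection $\dd+\sum_iA_i\,\dd\log(\zeta-t_i)$.
\end{cor}

\begin{proof}
Along each $\PP$, the tangent bundle of the twistor foliation is the kernel of $H^0(\mathcal N)\otimes\mathcal O\to\mathcal N$, which is $\mathcal O(-1)^p$. A frame of its twist by $\mathcal O(1)$ is thus a free Lax system of degree $p$. Apply Theorem~\ref{th:free} with $m=(1,\dots,1)$, and note that $\dim M-p+1=\dim Z$. This gives a solution $\Phi_A$ of~\eqref{eq:gauge} on the slice $C$.

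Consider forms $\Omega=\sum_iA_i\,\dd\log(\zeta-t_i)+B$, where $\sum A_i=0$ and $B$ is a $\Vect(\Sigma)$-valued $1$-form on $C$. Each $K_A$ is tangent to $\zeta=t_i$, so $K_A\log(\zeta-t_i)$ is a polynomial $h_A\zeta^2+\cdots$. Hence $\Omega(K_A)$ has degree at most $1$ in $\zeta$. The form $\Omega$ has $(p+1)+(p-1)=2p$ components, as does $(\Phi_A)$, and $\Omega\mapsto(\Omega(K_A))$ is injective by Lemma~\ref{l:indep}. So $\Phi_A=\Omega(K_A)$ for a unique $\Omega$.

Equation~\eqref{eq:gauge} now says that $\dd+\Omega$ is flat. Its restriction to $\zeta=\infty$ is $\dd+B$, so we may choose the product structure on $M$ to make $B=0$. The residues of the curvature along $\zeta=t_i$ then give the Schlesinger equations.
\end{proof}

For instance, the twistor lines of a quaternionic manifold of dimension $4q$ have normal bundle $\mathcal O(1)^{2q}$~\cite{Sal}. Its complexification is therefore locally a solution of the Schlesinger equations with $2q+2$ poles and gauge group $\Diff(\Sigma^{2q+1})$.

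\section{Spinor-vortex spaces}\label{s:sv}

The Lax system of a spinor-vortex space is not free, so a separate argument is needed. Choose conformal coordinates $y,\tilde y$, and a frame in which $X_1=\p_y$, $Y_2=\p_{\tilde y}$ and $X_2=Y_1=0$. The bracket relation forces $c_1=0$ and $f_1=\zeta c_2$. Hence
\begin{equation}\label{eq:svlax}
L_1=\p_y+(a\zeta+\psi\zeta^2+\cC\zeta^3)\p_\zeta,\qquad
L_2=\zeta\p_{\tilde y}+(\widetilde\cC+\tilde\psi\zeta+\tilde a\zeta^2)\p_\zeta .
\end{equation}
For a gauge field with $X_1=D_y$, $Y_2=D_{\tilde y}$, $Y_1=\Phi$ and $X_2=\widetilde\Phi$, equation~\eqref{eq:MN} reads
\[
[D_y,\widetilde\Phi]=a\widetilde\Phi+\widetilde\cC\Phi,\qquad
[D_y,D_{\tilde y}]+[\Phi,\widetilde\Phi]=\psi\widetilde\Phi+\tilde\psi\Phi,\qquad
[\Phi,D_{\tilde y}]=\tilde a\Phi+\cC\widetilde\Phi .
\]
So, up to nonzero factors, $\cC,\widetilde\cC,\psi,\tilde\psi$ are the fields of the same names in~\cite[Section~4.2]{Cal}. Equation~\eqref{eq:bg} becomes
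\begin{equation}\label{eq:sv}
\begin{gathered}
\widetilde\cC_y=2a\widetilde\cC,\qquad \tilde\psi_y=a\tilde\psi+3\widetilde\cC\psi,\qquad
\tilde a_y-a_{\tilde y}=2\psi\tilde\psi+4\cC\widetilde\cC,\\
\psi_{\tilde y}=-\tilde a\psi-3\cC\tilde\psi,\qquad \cC_{\tilde y}=-2\tilde a\cC .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Consider a marking whose marked points at $x_0$ avoid $0$ and $\infty$. Then $z$ is a unit of $\cA$, and~\eqref{eq:mark} gives
\[
Y_1z-h_1z^2=-\cC z^2,\qquad Y_2z-h_2z^2=\widetilde\cC z^{-1}+\tilde\psi+\tilde az .
\]
By~\eqref{eq:basis}, $z^{-1},1,z,z^2$ is a basis of $\cA$. So such a marking is nondegenerate exactly where $\cC\widetilde\cC\neq0$.

Now take a pointed nontrivial Riccati space, and present it as a pointed slice $(C_m,z^0)$. A constant M\"obius transformation, real in the real case, moves the marked points of $z^0$ off $0$ and $\infty$. Lemma~\ref{l:exist} then provides a marking with $z(x_0)=z^0$. If $\cC\widetilde\cC\neq0$ at $x_0$, Proposition~\ref{p:class} gives the required reduction.

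For the counterexample, take a Euclidean spinor-vortex space with $\psi=0$ and $\cC=y^2$ in a holomorphic trivialization. Such spaces exist near $x_0=\{y=0\}$: the only remaining condition, \cite[Definition~2.5]{Cal}, is an analytic semilinear Poisson equation for the logarithm of a Hermitian metric. Here $\tilde y=\bar y$, the involution $\sigma$ exchanges $0$ and $\infty$, and $\widetilde\cC$ is a nonvanishing multiple of $\tilde y^2$.

A reduction to a trivial Riccati space would give a frame with $f_1=f_2=0$. Then $L_1$ and $L_2$ would be dependent somewhere on every fibre $\PP$. But by~\eqref{eq:svlax} they are independent on the whole fibre wherever $y\neq0$.

A reduction to a nontrivial Riccati space would give a marking which is nondegenerate at $x_0$. Since $\cC(x_0)=0$, one of $0,\infty$ must be a marked point at $x_0$, and by reality both are. So there is a function $t$ with $t(x_0)=0$ and
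\[
t\,\p_{\tilde y}t-\tilde at^2=\widetilde\cC .
\]
Expand in Taylor series in $y,\tilde y$, and set $y=0$. The left hand side is then zero or vanishes to odd order in $\tilde y$. The right hand side vanishes to order exactly two, a contradiction.
\end{proof}

\section{The remaining backgrounds}\label{s:count}

Let $n=3$ or $4$. An analytic solution of~\eqref{eq:D} with $V_0=\p_u$ is determined by the values of $V_1,V_2,V_3$ at $u=0$. These \emph{initial values} are $3(n-1)$ functions of $n-1$ variables, and they are arbitrary by the Cauchy--Kovalevskaya theorem. The next result shows that a second reduction imposes a condition on them.

\begin{prop}\label{p:count}
There is a nonzero polynomial $P$ in finitely many derivatives of the initial values at $0\in\Sigma$ with the following property. If the geometry defined by a solution of~\eqref{eq:D} reduces, near $(0,0)$, to a background of dimension $k$ with $2\leqslant k<n$, or to a trivial Riccati space, then $P=0$.
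\end{prop}

\begin{proof}
Only complex Taylor series at the base point matter, so complex formal changes of coordinates and frame are allowed.

The trivial Riccati space is covered by the case $k=2$, as in~\cite[Sections~7 and~9]{Cal}. Indeed, a reduction to it gives a frame with $f_A=c_A=0$, so that $[X_1,X_2]=0=[Y_1,Y_2]$. Choose $y,\tilde y$ with $Y_Ay=0$, $X_A\tilde y=0$ and $\langle\dd y,\dd\tilde y\rangle\neq0$. This is clearly possible for $n=4$; for $n=3$, nonzero $\dd y$ and $\dd\tilde y$ are non-proportional null covectors, and so are not orthogonal. The matrix with rows $(X_Ay,Y_A\tilde y)$ is then invertible. After a change of frame, $L_1,L_2$ project to $\p_y,\zeta\p_{\tilde y}$, which is a trivial spinor-vortex space.

So suppose that $M$ reduces to $Q$, where $2\leqslant k=\dim Q<n$. I shall reconstruct the initial values from a smaller set of data, in four steps. Constants and functions of at most $n-2$ variables will be called \emph{negligible}.

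\emph{Step 1: the background.} If $k=3$, Theorem~\ref{th:main}(i) presents $Q$ by a solution of~\eqref{eq:D}, which is determined by six functions of two variables. If $k=2$, rescale $\zeta$ and $L_2$ in~\eqref{eq:svlax} to make $a=0$. Then~\eqref{eq:sv} determines all Taylor coefficients from the restrictions of $\widetilde\cC,\tilde\psi,\tilde a$ to $y=0$ and of $\psi,\cC$ to $\tilde y=0$. In both cases the data are negligible.

\emph{Step 2: the gauge field.} Regard the gauge field on $Q$ as a section $\Phi$ of $E^*\otimes\Vect(\Sigma')$, where $\dim\Sigma'=n-k$, so that $e\in E$ lifts to $\hat e=\rho(e)+\Phi(e)$. Choose a linear function $r$ of the coordinates on $Q$ with $\dd r$ non-null. Choose constant combinations $e,e'$ of the frame with $\rho(e),\rho(e')$ independent and $\rho(e)r\neq0$. This is where $k\geqslant2$ is used.

On $r=0$, take fibre coordinates which are first integrals of the combination $\hat e'-\lambda\hat e$ tangent to $r=0$. Extend them as first integrals of $\hat e$. Then $\Phi(e)=0$ everywhere, and $\Phi(e')=0$ on $r=0$.

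The $r$-derivatives enter~\eqref{eq:MN} through the antiselfdual part of $\rho^*\dd r\wedge\p_r\Phi$. As $\dd r$ is non-null, this determines $\p_r\Phi$ up to multiples of $\rho^*\dd r$, and $\Phi(e)=0$ removes the ambiguity. So $\Phi$ is determined by its two remaining components on $r=0$. These are $2(n-k)$ functions of $n-1$ variables. We now have the Lax system of $M$, in some frame and coordinates.

\emph{Step 3: the marking.} The given solution of~\eqref{eq:D} is a reduction to the type D Riccati space, which we identify once and for all with a slice. By Proposition~\ref{p:class} it comes from a nondegenerate marking $z$ of the Lax system of Step~2. After a constant M\"obius transformation, $z$ maps the base point into the slice. As the system is free, \eqref{eq:mark} expresses the derivatives of each $z_i$ in two independent directions in terms of the other derivatives. So $z_i$ is determined by its restriction to a linear subspace of dimension $n-2$, and the data are negligible. The marking determines the function $u$ and the vector fields $V_0,\dots,V_3$.

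\emph{Step 4: the coordinates on $\Sigma$.} These are $n-1$ first integrals of $V_0$. They are determined by their restrictions to a hyperplane transverse to $V_0$, which are $n-1$ functions of $n-1$ variables.

Count the constants chosen along the way among the data. Each step computes Taylor coefficients by a rational recursion, or by composition and inversion of power series, and loses a number of derivatives independent of the order. Hence the $N$-jets of the initial values in question lie in the images of finitely many rational maps, defined on affine spaces of dimension at most
\[
\bigl(2(n-k)+n-1\bigr)\frac{N^{n-1}}{(n-1)!}+O(N^{n-2}).
\]
The space of all $N$-jets of initial values has dimension $3(n-1)N^{n-1}/(n-1)!+O(N^{n-2})$. Since $k\geqslant2$, we have $2(n-k)+n-1\leqslant3(n-1)-2$. So for large $N$ the images lie in a proper algebraic subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
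Jets of initial values of a given signature type are Zariski dense. So there are polynomial initial values of that type which span $T\Sigma$ at $0$, define a nondegenerate conformal structure there, and have $P\neq0$. Let $M$ be a connected neighbourhood of $(0,0)$ in the resulting analytic geometry.

The system~\eqref{eq:D} is invariant under translations of $u$ and of the coordinates on $\Sigma$. So $P$ can be evaluated on the derivatives of the $V_i$ at any point, and this gives an analytic function on $M$ which is nonzero at $(0,0)$. If an open subset of $M$ had one of the reductions in Proposition~\ref{p:count}, this function would vanish on it, and hence everywhere.
\end{proof}

\section{Further questions}

The polynomial $P$ is obtained by counting dimensions, and I do not know an explicit curvature obstruction to reducing to a background of dimension two or three. The results also leave aside the null reductions of~\cite{Cal}. In degree two, a marking whose matrix $G$ has rank one has a classifying map with null differential, so markings may be useful there as well.

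\end{document}
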